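\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{lab}[prop]{}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Pythagoras numbers of real forms up to a linear error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n,2d)$ be the largest length of a sum of squares of real forms of
degree $d$ in $n$ variables. Choi, Lam and Reznick gave an upper bound
$\Lambda(n,2d)$ of order $d^{(n-1)/2}$. We prove
$p(n,2d)=\Lambda(n,2d)-O(d)$ for every fixed $n\ge4$, without assuming any
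conjecture. This determines the first $\lfloor n/2\rfloor-1$ terms of the
asymptotic expansion of $p(n,2d)$.
\end{abstract}

\maketitle

\section*{Introduction}

A real form that is a sum of squares usually has many such representations,
and one may ask how short they can be made. Let $p(n,2d)$ be the number of
squares needed in the worst case, for forms of degree $2d$ in $n$ variables.
In a shortest representation $\sum f_i^2$ the products $f_if_j$ ($i\le j$)
are linearly independent. This gives the bound of Choi, Lam and
Reznick \cite{clr},
$$p(n,2d)\le\Lambda(n,2d):=
\frac12\Bigl(-1+\sqrt{1+8\tbinom{n+2d-1}{n-1}}\Bigr).$$
Scheiderer \cite{sch} found lower bounds of the same order $d^{(n-1)/2}$.
For $n\ge4$ they depend on a conjecture of Iarrobino and Kanev, and their
leading constant is smaller than that of $\Lambda$.

Our main result, Theorem \ref{main}, says that for every $n\ge4$ there is a
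constant $K_n$ with
$$\Lambda(n,2d)-K_nd\ \le\ p(n,2d)\ \le\ \Lambda(n,2d)\qquad(d\ge1).$$
So the error is linear in $d$ whatever the number of variables, and the
relative error is $O(d^{-(n-3)/2})$. For ternary forms the error is known to
be exactly $d$.

As in \cite{sch}, we produce forms with an essentially unique representation.
There this is done by prescribing real zeros, each of which removes one
dimension from the possible summands and $n$ dimensions from their products.
We first cut the Newton polytope into products of two simplices. On each
product a tensor product of two positive semidefinite functionals removes
almost all summands, while it preserves almost all products. Prescribed zeros
are used only afterwards, to connect the pieces. We do not determine the exact
value of $p(n,2d)$; see Remark \ref{open}.

Section \ref{secrev} lists the known bounds. Section \ref{secsys} introduces
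an invariant that bounds $p(n,2d)$ from below and behaves well under
degeneration. Section \ref{secsmall} constructs the functionals on the
factors, and Section \ref{secred} uses them to reduce the problem to one about
bilinear forms. The lower bound is proved in Section \ref{seclow}. By Tarski's
principle it holds over every real closed field.

\section{Review of known bounds}\label{secrev}

\begin{lab}
We fix $n$ and write $N=\dim\R[x_1,\dots,x_n]_{2d}$ and
$\Lambda=\Lambda(n,2d)$, so that $\Lambda(\Lambda+1)=2N$. For spaces $U,V$ of
polynomials, $UV$ is the span of the products. The letter $\alpha$ always
denotes a linear functional on polynomials, and psd means positive
semidefinite. \emph{General} points are real, and are chosen outside a proper
Zariski closed set.
\end{lab}

\begin{lab}
For $n=3$ we have $\Lambda=2d+1$. The lower bound of \cite{sch} and an upper
bound of Leep give $p(3,2d)\in\{d+1,d+2\}$. The value is $d+1$ for all
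$d\ge2$. This was shown by Blekherman, Dunbar and Sinn \cite{bds} up to
degree $12$, and by Zhu, Cui, Wei, Zou and Nie \cite{z} in general.
\end{lab}

\begin{lab}\label{known}
For $n\ge4$, Section 3 of \cite{sch} shows, assuming
\cite[Conjecture 3.25]{ik}, that the limit points of $p(n,2d)/d^{(n-1)/2}$
lie between
$$\sqrt{\frac{2^n-2n}{(n-1)!}}\qquad\text{and}\qquad
\sqrt{\frac{2^n}{(n-1)!}}\,.$$
Blekherman, Sinn, Smith and Velasco \cite{bssv} extended the method to
projective varieties. Laplagne \cite{lap} improved the resulting bound for
$p(5,4)$ from $7$ to $8$.
\end{lab}

\section{Systems of quadratic forms}\label{secsys}

\begin{lab}
A \emph{system} is a finite-dimensional real vector space $V$ with a linear
space $\cQ$ of quadratic forms on $V$, called \emph{admissible}. A subspace
$U$ is \emph{free} if it is the kernel of a psd admissible form and every
quadratic form on $U$ extends to an admissible form. Let $\nu(\cQ)$ be the
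supremum of the dimensions of free subspaces. The \emph{Hankel system} on a
space of polynomials consists of the forms $u\mapsto\alpha(u^2)$.

For the matrices supported on a graph, the second condition is the strong
Arnold property, and $\nu$ is essentially the invariant of Colin de
Verdi\`ere \cite{cdv}. Its relation to low rank completion is studied in
\cite{lv}. Proposition \ref{mono} adapts the usual proof of its minor
monotonicity.
\end{lab}

\begin{lem}\label{pnu}
The Hankel system $\cQ$ on $\R[x_1,\dots,x_n]_d$ satisfies
$p(n,2d)\ge\nu(\cQ)$.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_r$ be a basis of a free subspace $U$, and let
$\sum u_i^2=\sum v_i^2$. Applying the functional that defines $U$ gives
$v_i\in U$. Hence $\sum q(u_i)=\sum q(v_i)$ for every quadratic form $q$ on
$U$, so the $v_i$ span $U$.
\end{proof}

\begin{lab}
We use two operations. A \emph{face} of a system is obtained by restricting
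it, once or repeatedly, to the kernel of a psd admissible form.

For the second, give weights $w_a$ to the summands of a decomposition
$V=\bigoplus V_a$, and let $g_t$ act on $V_a$ by $t^{w_a}$. The spaces
$\cQ_t=\{L\circ g_t:L\in\cQ\}$ converge for $t\searrow0$ to a space $\cQ_0$ of
the same dimension, the \emph{degeneration} of $\cQ$. It is spanned by the
components of lowest weight of the nonzero admissible forms.
\end{lab}

\begin{prop}\label{mono}
\textup{(a)} If $U$ is free for $\cQ_0$, there are subspaces $U_t\to U$ that
are free for $\cQ_t$, for small $t>0$.

\textup{(b)} A free subspace of a face is a limit of free subspaces of $V$.

In particular, neither operation increases $\nu$.
\end{prop}

\begin{proof}
(a) Let $U=\ker L$ with $L\in\cQ_0$ psd, and fix a complement of $U$. Every
form near $L$ is positive definite on this complement, so it has a Schur
complement $S$ on $U$. We have $S(L)=0$, and the derivative of $S$ at $L$ is
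restriction to $U$. Thus $S|_{\cQ_0}$ is a submersion at $L$. By the implicit
function theorem there are $L_t\in\cQ_t$ with $L_t\to L$ and $S(L_t)=0$. They
are psd, and their kernels $U_t$ tend to $U$. Surjectivity of restriction is
an open condition.

(b) We may assume that the face is $W=\ker M$. Give weight $0$ to $W$ and
weight $1$ to a complement. The degeneration contains $M$ and $\cQ|_W$, so a
free subspace $U$ of $W$ is free for $\cQ_0$. The subspaces $g_tU_t$ are free
for $\cQ$ and tend to $U$.
\end{proof}

\begin{lem}\label{half}
Let $V$ have coordinates $X_1,\dots,X_r,Y_1,\dots,Y_r$ whose squares are
admissible. Suppose that among the admissible forms $\sum a_{ik}X_iY_k$ the
coefficients $a_{ik}$ with $k\le i$ can be prescribed arbitrarily. Then
$\nu(\cQ)\ge r$.
\end{lem}

\begin{proof}
Give $X_i$ the weight $-i$ and $Y_k$ the weight $k$. The degeneration contains
the squares and every $X_iY_k$ with $k\le i$. The kernel of
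$\sum(X_i-Y_i)^2$ is free for it.
\end{proof}

\begin{lab}\label{tri}
We recall a standard triangulation, compare \cite[Chapter 14]{st}. For
$\beta\in\Z^m$ put $y_a=\beta_1+\dots+\beta_a$ and
$y(\beta)=(y_1,\dots,y_m)$. Call $\beta,\beta'$ \emph{neighbours} if
$\pm y(\beta-\beta')\in\{0,1\}^m$; we allow $\beta=\beta'$. Let
$P\subseteq\N^m$ be defined by an upper and a lower bound on $|\beta|=y_m$.
Every $\gamma\in P+P$ is the sum of exactly one unordered pair of neighbours
in $P$, obtained by rounding $y(\gamma)/2$ down and up.

Put $w(\beta)=\sum_{0\le a<b\le m}(y_b-y_a)^2$. Among the pairs with sum
$\gamma$, this pair is the only one that minimizes $w(\beta)+w(\beta')$.
Indeed, that number equals $\frac12(w(\gamma)+w(\beta-\beta'))$, and exactly
for neighbours each square in $w(\beta-\beta')$ is the least one of its parity.
\end{lab}

\begin{lem}\label{gp}
Let $S$ be a finite-dimensional space of polynomials and
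$S\to\R^I\oplus E$ a linear surjection. The subspace $S'$ vanishing at
$\dim S-|I|$ general points maps isomorphically to $\R^I$, and so defines a
map $\Phi\colon\R^I\to E$. Given $W\subseteq E^*$ and $J\subseteq I$ with
$|J|=\dim W$, the pairing of $W$ with $\R^J$ induced by $\Phi$ is perfect for
general points.
\end{lem}

\begin{proof}
General points impose independent conditions on a given space of polynomials,
until it is exhausted. So $S'$ is a complement of any given subspace of
codimension $|I|$. Apply this to the kernel of $S\to\R^I$, and to the common
kernel of $W$ and the coordinates outside $J$.
\end{proof}

\section{Small subspaces with many products}\label{secsmall}

\begin{prop}\label{factor}
For $m\ge2$ there is a constant $s_0$ with the following property. Let
$s\ge s_0$ and $j\ge2s$, and let $D$ be spanned by the monomials in $m$
variables of degrees $s+1,\dots,j$. The Hankel system on $D$ has a free
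subspace $H$ of dimension $2^m$ such that $\dim(DD/HD)\le s_0$ and the
projection of $H$ to degree $s+1$ is injective.
\end{prop}

\begin{proof}
Put $k=2^m$ and $\ell=2k^2+1$, and let $s$ be large in terms of $m$. Let $P$
be the set of exponents and $\Gamma$ its graph of neighbours. By \ref{tri},
the Hankel system degenerates to the system of all symmetric matrices
supported on $\Gamma$, diagonal included. The dual of $DD/HD$ is the space of
admissible forms whose kernel contains $H$. Its dimension is upper
semicontinuous, and injectivity is an open condition. By Proposition
\ref{mono} it suffices to find a free subspace $H$ of a face of the degenerate
system which has these two properties there.

\emph{The face.} Let $T$ consist of the points $(s+1+a)e_1+be_2$ with
$a,b\ge0$ and $a+b\le k-1$. Let $B$ be its side $a+b=k-1$, and
$T'=T\smallsetminus B$. Impose
$$u(\beta)=u(\beta+e_1)+u(\beta+e_2)\qquad(\beta\in T').$$
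This defines a face $\R^{P\smallsetminus T'}$, since the three points are
mutual neighbours. On it, each $u(\beta)$ with $\beta\in T$ is a positive
combination of the values on an interval of $B$, and every interval occurs.
By induction on the length of the interval, the squares $u(\beta)^2$ span all
quadratic forms on $\R^B$. So these forms are admissible. (Compare the
triangular graphs in \cite{cdv}.)

\emph{Connectivity.} A \emph{ray} is a progression of $\ell$ points of $P$
with difference $\pm e_a$ or $e_a-e_b\ne0$. We claim that for $|S|\le k^2$,
all rays avoiding $S$ lie in one component of $\Gamma-S$. The shells
$|\beta|=t$ are connected, and any two are joined by more than $k^2$ disjoint
paths in direction $e_1$. So the shells avoiding $S$ lie in one component. A
slice $\beta_a=t$ with $t\le j-k^2$ is connected and meets more than $k^2$
shells. Hence it lies in the same component if it avoids $S$. Some coordinate
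takes $2k^2+1$ values on a ray, so the ray meets such a slice. This proves the
claim.

Call a set $F$ of at most $k$ points \emph{good} if its points start disjoint
rays avoiding $T'$. Using direction $e_1$ we see that $B$ is good, and so is a
set $F_0$ of $k$ points with $|\beta|=s+1$ and $\beta_2\ge k$. By the claim
and Menger's theorem, every good set $F$ is joined to $B$ by $|F|$ disjoint
paths in $\Gamma-T'$.

Let $F(\beta)=\{\beta'\in P:y(\beta'-\beta)\in\{0,1\}^m\}$. This set is good
with a bounded number of exceptions $\beta$. To see this, exclude the points
within distance $\ell+1$ of $T$. Exclude also those with only one coordinate
$>\ell$ and with $|\beta|$ within $\ell$ of $s$ or $j$. For any other $\beta$
there is a direction $e_a-e_b$ or $e_a$ in which all points of $F(\beta)$
start rays both ways. A line contains at most two points of $F(\beta)$, and we
send these away from each other.

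\emph{The subspace.} Consider the matrices $M$ supported on $\Gamma-T'$ that
are positive definite on the space $V_0$ of functions vanishing on $B$. They
form a convex open set. The $M$-orthogonal complement $H$ of $V_0$ maps
isomorphically to $\R^B$. Subtracting from $M$ the form on $\R^B$ that agrees
with it on $H$ leaves a psd form with kernel $H$. So $H$ is free.

Let $F$ be good, and choose paths as above that meet $B$ only at their ends.
Take for $M$ the sum of $(u(\beta)-u(\beta'))^2$ over their edges and of
$u(\beta)^2$ over the other vertices. The elements of $H$ are then constant on
the paths, so $H\to\R^F$ is onto. For general $M$ this holds for all good sets
at once. The set $F_0$ gives injectivity in degree $s+1$.

Finally let $L$ be supported on $\Gamma$ with $H\subseteq\ker L$. Suppose that
$L_{\beta\beta'}=0$ for all exceptional $\beta$ and $\beta'\in F(\beta)$. We
show by induction on $\sum y_a$ that every row $\beta$ of $L$ vanishes. By
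symmetry and induction it is supported on $F(\beta)$. If $F(\beta)$ is good,
the row is zero because it annihilates $H$. So $L$ is determined by a bounded
number of its entries.
\end{proof}

\section{Reduction to bilinear forms}\label{secred}

\begin{lab}
Let $n\ge4$, and write $n=2m+2$ or $n=2m+3$. Divide the variables into two
sets of $m+1$, with one left over if $n$ is odd. Let $A_j$ be the space of
polynomials of degree $\le j$ in $m$ variables. Dehomogenizing each set gives
$$\R[x_1,\dots,x_n]_d=\bigoplus_{c=(j,l)\in\Delta}V_c,\qquad
V_c=A_j\otimes A_l\subseteq\R[\xi,\eta].$$
Here $\Delta\subseteq\N^2$ is given by $j+l=d$ for even $n$, and by
$j+l\le d$ for odd $n$. Its elements are called \emph{cells}, and distances
between them are taken in the maximum norm. Put $\sigma=d^{m+1/2}$ for even
$n$ and $\sigma=d^m$ for odd $n$, so that $|\Delta|\sigma=O(d^{(n+1)/2})$. For
a constant $\theta$ let
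$$\rho=\theta\sigma^{1/m},\qquad
\Omega=\{(j,l)\in\Delta:\ j,l\ge16\theta,\ jl\ge4\rho\}.$$
Implied constants may depend on $n$ and $\theta$.
\end{lab}

\begin{prop}\label{red}
Given $K>0$ there is $\theta$ such that, for all large $d$, there is a system
$\cQ$ on a space $\bigoplus_{c\in\Omega}(\cL_c\oplus\cR_c)$, with elements
written $(f_c,g_c)_c$, which satisfies $p(n,2d)\ge\nu(\cQ)$ and the following.
\begin{itemize}
\item[(a)] $\cL_c$ and $\cR_c$ are spaces of polynomials on $\R^{2m}$. For
neighbours $c,c'$, all forms $\alpha(f_cf_{c'})$ and $\alpha(g_cg_{c'})$ are
admissible.
\item[(b)] There are surjections $\pi\colon\cL_c\to E_c$ and
$\pi\colon\cR_c\to F_c$ onto spaces of dimension $\le4^md^m$. In their
kernels, values and first derivatives can be prescribed at
$\lceil K\sigma\rceil$ general points.
\item[(c)] There are subspaces $\cN_{cc'}\subseteq E_c^*\otimes F_{c'}^*$,
zero unless $c,c'$ have distance $\le23$, such that $B(\pi f_c,\pi g_{c'})$ is
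admissible for $B\in\cN_{cc'}$, and
$$N-O(d^{(n+1)/2})\le\sum\nolimits_{c,c'}\dim\cN_{cc'}\le N.$$
If $c=(j,l)$ with $j,l\ge d/4$, then
$\sum_{c'}\dim\cN_{cc'}\ge\varepsilon d^{2m}$, where $\varepsilon>0$ depends
only on $n$.
\end{itemize}
\end{prop}

The proof occupies the rest of this section. We obtain $\cQ$ from the Hankel
system by faces and degenerations. This gives $p(n,2d)\ge\nu(\cQ)$ and
$\dim\cQ\le N$.

\begin{lab}\label{windows}
Degenerate first with the weights of \ref{tri} on $\Delta$. The admissible
forms are then spanned by the $\alpha(u_cu_{c'})$ for neighbours $c,c'$, where
$u_c\in V_c$. The sum of $\dim V_cV_{c'}$ over the unordered pairs of
neighbours is $N$. Pass to the face where $u_c=0$ for $c\notin\Omega$. A pair
involving such a cell has $\dim V_cV_{c'}=O(\rho^m)=O(\sigma)$.

For $c=(j,l)\in\Omega$ put $s'=\lceil\rho/l\rceil$ and
$s''=\lceil\rho/j\rceil$. Then $\theta\le s'\le j/2$ and
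$\theta\le s''\le l/2$. We shall cut the degree ranges $[0,j]$ and $[0,l]$
into intervals, starting with $[0,s']$ and $[0,s'']$, and using the same
number of intervals in all cells. If the cuts lie at the half-integers $t_i$,
give degree $t$ the weight $\omega(t)=\sum_i\max(0,t-t_i)$. Add the weights of
the two factors and degenerate again.

For $a=0,\frac12,1,\dots$, call the set of degrees minimizing $\omega(t)-at$
the $a$-th \emph{window}. The windows are the intervals, alternating with the
pairs of degrees next to a cut. Let $u_c^{ab}$ be the part of $u_c$ in window
$a$ for $\xi$ and window $b$ for $\eta$. Then
\begin{equation}\label{win}
\alpha\bigl(u_c^{ab}u_{c'}^{ab}\bigr)\text{ is admissible for all neighbours
$c,c'\in\Omega$ and all $a,b,\alpha$.}
\end{equation}
Indeed, if a monomial has a factorization within these windows, then these are
exactly its factorizations of least weight.
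\end{lab}

\begin{lab}\label{mtwo}
Assume $m\ge2$ and $\theta\ge s_0$. We make one cut in each factor:
$A_j=A_{s'}\oplus D'$ and $A_l=A_{s''}\oplus D''$. Take $H'\subseteq D'$ from
Proposition \ref{factor}. To a psd Hankel form on $D'$ with kernel $H'$ add
$$\sum\nolimits_z\bigl(u_{s'}(z)+u_{s'+1}(z)\bigr)^2,$$
where $z$ runs over $2^m$ general points and $u_s$ is the homogeneous
component of degree $s$. The sum $L'$ is psd on $A_j$. Its kernel $\tilde H'$
is the graph of a surjection $A_{s'}\to H'$ that vanishes on $A_{s'-1}$.
Define $H''$, $L''$ and $\tilde H''$ likewise.

By \eqref{win} the psd form $L'\otimes L''$ on $V_c$ is admissible. Its kernel
is $A_j\otimes\tilde H''+\tilde H'\otimes A_l$. Imposing also $u_c^{00}=0$
leaves the face $(D'\otimes\tilde H'')\oplus(\tilde H'\otimes D'')$. It is
parametrized by
$$f_c=u_c^{10}\in\cL_c:=D'\otimes A_{s''},\qquad
g_c=u_c^{01}\in\cR_c:=A_{s'}\otimes D''.$$
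We have $u_c^{11}=\pi f_c+\pi g_c$, where $\pi$ denotes the induced
surjections onto $E_c=D'\otimes H''$ and $F_c=H'\otimes D''$.

Let $c=(j,l)$ and $c'=(j',l')$ be neighbours. We may assume $j\ge j'$ and
$l\le l'$. If $\alpha$ vanishes on $E_cE_{c'}+F_cF_{c'}$, which is
$O(d^m)$ conditions, then \eqref{win} gives the admissible form
\begin{equation}\label{bil}
\alpha(\pi f_c\cdot\pi g_{c'}+\pi f_{c'}\cdot\pi g_c).
\end{equation}
It determines $\alpha$ on $E_cF_{c'}=D'_cH'_{c'}\otimes H''_cD''_{c'}$. By
Proposition \ref{factor}, $A_{j'}H'_{c'}$ has codimension $O((\rho/l)^m)$ in
$A_{2j'}$. Multiplying by $A_{j-j'}$, and then replacing $A_j$ by $D'_c$, we
get the same bound for $D'_cH'_{c'}$ in $A_{j+j'}$. The second factor is
treated symmetrically. So the forms \eqref{bil} fill a space of dimension
$\dim V_cV_{c'}-O(\sigma)$. Different unordered pairs involve different
summands $E_c^*\otimes F_{c'}^*$, so these spaces are independent.
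\end{lab}

\begin{lab}\label{mone}
Assume $m=1$. Proposition \ref{factor} is not available, and we couple cells
in pairs instead. Give $A_J$ the inner product
$\langle u,v\rangle=\int_0^1uv$, and let $H$ be the orthogonal complement of
$tA_{J-2}$. It has a basis $h_-,h_+$ dual to the first and last coefficient.
If $P_J$ denotes the orthogonal polynomials, $H$ is spanned by $P_J$ and a
polynomial $(P_{J+1}-aP_J)/t$. These are coprime, so
\begin{equation}\label{pencil}
\dim HA_e=\min(2e+2,\ e+J+1).
\end{equation}
Moreover $\langle h_-,h_+\rangle\ne0$. Otherwise $h_+$ would be proportional
to $P_J$, whereas $P_J(0)\ne0$.

A \emph{block} is a set of $12$ cells of $\Omega$ with the same $j+l$ and the
same $\lfloor j/12\rfloor$. Within a block we use the numbers $s',s''$ of its
first cell, and identical cuts. The intervals for $\xi$ are: $[0,s']$, then
$66$ single degrees, a long interval, $66$ single degrees, and a remainder of
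between $1$ and $12$ degrees. There is room for this if $\theta$ is large. Let
$D'$ be the span of the long interval. Dividing by a monomial identifies it
with some $A_J$. This gives $D'=D'_\circ\perp H'$, where $D'_\circ$ omits the
two extreme monomials. Do the same for $\eta$.

Set to zero the coefficient of every monomial that has neither a factor
$\xi^a\in D'_\circ$ as its full $\xi$-part nor a factor
$\eta^b\in D''_\circ$ as its full $\eta$-part. This is a face by \eqref{win},
because the extreme coefficient of a square is the square of the extreme
coefficient. Put $\cL_c=D'_\circ\otimes A_{s''}$ and
$\cR_c=A_{s'}\otimes D''_\circ$. Let $\pi$ be the coefficient of $\eta^{s''}$,
resp.\ of $\xi^{s'}$, so that $E_c=D'_\circ$ and $F_c=D''_\circ$. A cell in no
block is cut in the same way, but we keep only $\cL_c\oplus\cR_c$ and put
$E_c=F_c=0$. Such a cell has $jl=O(\sigma)$.

The part of $u_c$ in $D'\otimes D''$ is an orthogonal sum
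$$v_c+\underbrace{f_c^-\otimes h''_-+f_c^+\otimes h''_+}_{\hat f_c}
+\underbrace{h'_-\otimes g_c^-+h'_+\otimes g_c^+}_{\hat g_c}$$
with $v_c\in D'_\circ\otimes D''_\circ$, $f_c^\pm\in D'_\circ$ and
$g_c^\pm\in D''_\circ$. Partition each block into \emph{left pairs} of cells
at distance $6$, and also into \emph{right pairs} at distance $3$.

Consider a cut for $\eta$, and let $a_c,b_c\in D'_\circ$ be the coefficients
on its two sides, taken in the long window for $\xi$. Evaluating at
$\eta=\pm1$ in \eqref{win}, we can impose $a_c=b_c$. For consecutive cells we
can instead impose $a_c\pm b_c=\pm(a_{c'}\pm b_{c'})$, which says
$a_c=b_{c'}$ and $b_c=a_{c'}$. Every permutation of $12$ objects is a product
of at most $66$ adjacent transpositions. So we can transport the $f_c^+$
upwards through the single degrees, and the $f_c^-$ downwards to degree
$s''$, in such a way that the members of each left pair arrive in consecutive
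cells. On the resulting face the $\pi f_c$ are a permutation of the $f_c^-$,
and $\langle f_c^-,f_{c'}^-\rangle$ and $\langle f_c^+,f_{c'}^+\rangle$ are
admissible for $c,c'$ in one left pair. Proceed likewise with the $g_c^\pm$
and the right pairs.

Let $\lambda=\langle h''_-,h''_+\rangle$, $\mu=\langle h'_-,h'_+\rangle$ and
$M=\bigl(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\bigr)$. Write $f^\pm$
and $g^\pm$ for the vectors formed by the two members of a pair. The
admissible form $\sum_c\|v_c+\hat f_c+\hat g_c\|^2$ differs by admissible
forms from
$$\sum_c\|v_c\|^2+\sum_{\text{left pairs}}\|M^{-1/2}(f^++\lambda Mf^-)\|^2
+\sum_{\text{right pairs}}\|M^{-1/2}(g^++\mu Mg^-)\|^2.$$
The kernel of this form is parametrized by $\bigoplus(\cL_c\oplus\cR_c)$.
Since $\lambda M_{12}\ne0$, the element $\hat f_c\in D'_\circ\otimes H''$
corresponds bijectively to the vector $f^-$ of its pair. The same holds for
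$\hat g_c$.

As in \ref{mtwo}, after $O(d)$ conditions on $\alpha$ we get admissible forms
$\alpha(\hat f_c\hat g_{c'}+\hat f_{c'}\hat g_c)$ for neighbours lying in
blocks. By \eqref{pencil} they fill a space of dimension
$4jl-O(\sigma)=\dim V_cV_{c'}-O(\sigma)$. By the choice of the distances $6$
and $3$, an ordered pair $(c,c')$ of neighbours is determined by the left pair
of $c$ and the right pair of $c'$. So these spaces are again independent. They
involve only summands $E^*\otimes F^*$ of cells at distance $\le23$.
\end{lab}

\begin{lab}
We finish the proof in both cases. Assertion (a) follows from \eqref{win}. The
kernel of $\pi$ on $\cL_c$ contains a monomial multiple of
$A_{\lfloor j/4\rfloor}\otimes A_{s''-1}$, and $js''\ge\rho/2$. By Hermite
interpolation on a grid it interpolates values and first derivatives at
$\varepsilon_m\theta^m\sigma$ points, for some $\varepsilon_m>0$ depending
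only on $m$. The same applies to $\cR_c$, so (b) holds for large $\theta$.

The bilinear forms constructed above span a space $\cN$ of dimension
$N-O(|\Delta|\sigma)$. Degenerate once more, with generic weights on the
spaces $\cL_c$ and $\cR_c$. This preserves (a) and turns $\cN$ into a direct
sum $\bigoplus\cN_{cc'}$ with
$\cN_{cc'}\supseteq\cN\cap(E_c^*\otimes F_{c'}^*)$. The last assertion of (c)
comes from the pairs of equal neighbours, as $\sigma=o(d^{2m})$. For $m\ge2$
their forms lie in $E_c^*\otimes F_c^*$. For $m=1$ they have codimension
$O(\sigma)$ in a sum of four spaces $E^*\otimes F^*$, and every $E_c$ of a
block occurs in such a sum. Proposition \ref{red} is proved.
\end{lab}

\section{Lower bounds}\label{seclow}

We now construct a face of the system of Proposition \ref{red} to which Lemma
\ref{half} applies. Two combinatorial facts are needed.

\begin{lem}\label{bal}
Suppose given classes of at most $R$ objects each, with sizes in $[0,a]$. They
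can be distributed over $R$ bins, no two of one class in the same bin, so that
the loads differ by at most $a$.
\end{lem}

\begin{proof}
Fill up each class with objects of size $0$. Treat the classes in turn, giving
larger objects to lighter bins.
\end{proof}

\begin{lem}\label{labels}
Let $r=4G$, and let $\epsilon_1,\dots,\epsilon_G$ be integers of absolute
value $<G$ with sum $0$. Then $\{1,\dots,r\}$ can be partitioned into
quadruples with sums $2r+2+\epsilon_\tau$, each having three elements $>G/2$.
\end{lem}

\begin{proof}
By a theorem of M.~Hall \cite{hall}, a sequence of $G$ elements of $\Z/G$ with
sum $0$ is the difference of two enumerations of $\Z/G$. So there are
permutations $a,b$ of $\{1,\dots,G\}$ with
$\epsilon_\tau=a_\tau-b_\tau+e_\tau G$. Here $e_\tau\in\{0,\pm1\}$, and the
values $1$ and $-1$ occur equally often, say $h$ times. Put $2G+a_\tau$ and
$4G+1-b_\tau$ into quadruple $\tau$. It remains to split $\{1,\dots,2G\}$ into
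pairs with sums $2G+1+e_\tau G$. Take $\{i,G+1-i\}$ and $\{G+i,2G+1-i\}$ for
$i\le h$, and $\{i,2G+1-i\}$ for $h<i\le G-h$.
\end{proof}

In the following $C_1,C_2,C_3$ are integers that depend only on $n$. The
constant $K$ of Proposition \ref{red} will be chosen in \ref{routes}, and $d$
is large in terms of $n$ and $K$.

\begin{lab}\label{ports}
For $m\ge2$, a \emph{cable} is a point $z\in\R^{2m}$, and $\nabla_zf\in\R^4$
denotes the first four partial derivatives of $f$ at $z$. For $m=1$, a cable
$z$ is a quadruple of points, and $\nabla_zf$ denotes the four values. In each
cell we use $Z=\lfloor K\sigma/4\rfloor$ general cables. If $m\ge2$, impose
$f_c(z)=0$ for all of them. By \ref{red}(b) and Lemma \ref{gp}, further
general points cut out a face $\cL'_c\cong(\R^4)^Z$ of $\cL_c$. It comes with
a map $\Phi_c$ to $E_c$ that sends any $e=\dim E_c$ coordinate vectors to a
basis.

Choose $e$ distinct cables, and one coordinate vector in each, the first one
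if $m\ge2$. Let $x_1,\dots,x_e\in E_c$ be their images, and put
$$W_{c,i,c'}=\{B(x_i,\cdot):B\in\cN_{cc'},\
B(x_1,\cdot)=\dots=B(x_{i-1},\cdot)=0\}\subseteq F_{c'}^*.$$
We call $(c,i)$ a \emph{port} of \emph{size} $\sum_{c'}\dim W_{c,i,c'}$. The
points are general and play symmetric roles, so these dimensions do not depend
on the choices. We may therefore distribute the ports first and choose their
cables afterwards. The sizes in cell $c$ add up to $\sum_{c'}\dim\cN_{cc'}$.
Each size, and the number of ports in a cell, is at most $C_1d^m$.
\end{lab}

\begin{lab}\label{groups}
The cell $(j,l)$ lies in \emph{row} $j$ and \emph{column} $l$, and its
\emph{colour} is $(j,l)$ modulo $49$. For each colour $\kappa$ occurring in
$\Omega$, let $M_\kappa$ be the sum of $\dim\cN_{cc'}$ over all $c$ of that
colour and all $c'$. Let $\delta=C_3d^m$, with $C_3$ specified below. Put
$\delta_0=3\delta$ if $m=1$ and $\delta_0=0$ otherwise, and
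$$G_\kappa=\Bigl\lfloor\frac{M_\kappa}{2\Lambda+2+\delta_0}\Bigr\rfloor,\qquad
G=\sum_\kappa G_\kappa,\qquad r=4G.$$
From \ref{red}(c) and $2N=\Lambda(\Lambda+1)$ we get
\begin{equation}\label{r}
\Lambda-O(d)\le r\le\Lambda.
\end{equation}
Also $G_\kappa\ge\varepsilon'd^{(n-1)/2}$ for large $d$, with $\varepsilon'>0$
independent of $K$ and $C_3$. Before forming the ports, shrink the spaces
$\cN_{cc'}$ so that $M_\kappa=G_\kappa(2r+2+\delta_0)$.

We distribute the ports of colour $\kappa$ over $G_\kappa$ \emph{groups}, by
two applications of Lemma \ref{bal}. First put those of each row into
$R=C_2d^m$ bins, the classes being the cells. A row has one cell if $n$ is
even, and at most $d$ if $n$ is odd. So each load is at most
$C_1^2d^{(n-1)/2}/C_2+C_1d^m$, which is $<G$ for a suitable $C_2\ge C_1$.
Next distribute these bins over the groups. Now a class consists of the bins
of $\lfloor G_\kappa/R\rfloor$ rows, except that the last class may be
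smaller.

A group has at most one port in each cell. For odd $n$ the number of its rows
is bounded in terms of $n$. The ports of a group in one column form a
\emph{bundle}. We can thus choose $C_3$ so that all bundles have total size
$\le\delta$. Note that $\delta\le G/2$.

Group $\tau$ has total size $2r+2+\delta_0+\epsilon_\tau$, where
$|\epsilon_\tau|<G$ and $\sum\epsilon_\tau=0$. Let $i_1>i_2>i_3>i_4$ be its
quadruple from Lemma \ref{labels}. List the \emph{positions} $(a,k)$, with
$1\le a\le4$ and $1\le k\le i_a$, in lexicographic order. Allot consecutive
intervals of this list to the bundles of $\tau$, as in the wrap-around rule of
\cite{mcn}, in the following way.
\begin{itemize}
\item If $m\ge2$, each bundle gets as many positions as its size. To the
bundle in column $b$ attach the linear form
$\phi=\sum_ab^{a-1}X_{i_a}$.
\item If $m=1$, do the same but stop an interval when $a$ would change or the
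list ends. The three changes waste at most $\delta_0$, so all positions are
allotted. Attach $\phi=X_{i_a}$ to the bundle, with any $a$ if its interval is
empty.
\end{itemize}
Since $\delta<i_3$, the positions of a bundle have distinct indices $k$. These
form a set $I$ that is a union of at most two intervals. Consider the products
$\phi\,Y_k$, for all bundles of all groups and $k\in I$. Then
\begin{equation}\label{span}
\text{these products span }\langle X_iY_k\rangle_{i,k}\text{ modulo }
\langle X_iY_k:k>i\rangle.
\end{equation}
For $m=1$ this is clear. For $m\ge2$, a fixed group and a fixed $k$, it is the
nonvanishing of a Vandermonde determinant.
\end{lab}

\begin{lab}\label{routes}
We choose some subsets of $\Omega$ that are connected for the neighbour
relation. There will be a set $\Omega_\tau$ for each group, containing the
cells of its ports, and there will be sets $T_0,\dots,T_{q-1}$. For each
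colour $\kappa$ and each column $b$ in which it occurs, there will be a set
$S_{\kappa b}$ containing all cells of $\Omega$ with $|l-b|\le23$. In each
$S_{\kappa b}\cap T_i$ we mark a \emph{junction}. For fixed $\kappa$ the
junctions are to be distinct, and at distance $\ge24$ from all cells of colour
$\kappa$.

For even $n$ take $q=1$ and $\Omega_\tau=T_0=\Omega$. Let $S_{\kappa b}$ be
given by $|l-b|\le24$. Its junction is the cell with $l=b+24$ if $b\le d/2$,
and with $l=b-24$ otherwise.

For odd $n$ use the \emph{hooks}
$\{(j,l)\in\Omega:j=a\text{ or }l=d-a\}$. They are connected, and each cell
lies on at most two. Call a hook \emph{central} if $d/4\le a\le3d/4$. Then it
meets every nonempty hook $a'$, in the cell $(\min(a,a'),\,d-\max(a,a'))$. Let
$\Omega_\tau$ consist of the hooks of the rows of $\tau$ and one central hook,
the central hooks being used evenly. Put $q=\lfloor d/200\rfloor$ and
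$$T_i=\{(j,l):\lfloor(j-d/4)/49\rfloor=i,\ d/4\le l\le d/2\}.$$
Let $S_{\kappa b}$ consist of the hooks of the columns $l$ with $|l-b|\le23$,
and the hook of the column $b^*=\lceil d/4\rceil+\lfloor b/49\rfloor$. The
junction is the cell $(j,b^*)\in T_i$ with $j\equiv\kappa_1+24\pmod{49}$.

Each group $\tau$ gets a general cable $z_\tau$, used in all cells of
$\Omega_\tau$. A \emph{wire} is a general point of $\R^{2m}$ together with a
connected set of cells. For $1\le k\le r$ take a \emph{main} wire on $T_i$,
where $i\equiv k\pmod q$. For each $(\kappa,b,i)$ take
$\lceil\delta/q\rceil+2$ \emph{local} wires on $S_{\kappa b}$. We say that
these \emph{start} at the corresponding junction.

For even $n$ a cell meets at most $G$ cables, $r$ main wires and boundedly
many sets $S_{\kappa b}$. For odd $n$, a hook carries at most $49^2R$ cables
on account of its row, and at most $3G/d$ as a central hook. It lies in
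boundedly many $S_{\kappa b}$, each carrying at most $\delta+3q$ wires, and
$T_i$ carries at most $\lceil r/q\rceil$. In both cases the number of cables
and wires in a cell is at most $\sigma$ times a constant independent of $K$.
Fix $K$ so that this number, and also $R$, is at most $Z$.
\end{lab}

\begin{lab}\label{left}
We define a face of $\bigoplus\cL'_c$. Let
$v_\tau=(X_{i_1},\dots,X_{i_4})$ be the variables belonging to the quadruple
of $\tau$. For matrices $\gamma_{\tau c}\in\mathrm{GL}_4(\R)$ put
\begin{equation}\label{cable}
\nabla_{z_\tau}f_c=\gamma_{\tau c}v_\tau\qquad(c\in\Omega_\tau),
\end{equation}
and put $\nabla_zf_c=0$ for the remaining cables of $c$. This is a subspace
with coordinates $X_1,\dots,X_r$.

Let $m\ge2$, and let $\partial$ be a directional derivative. If $f_c$ and
$f_{c'}$ vanish at $z$, then
$2\,\partial f_c(z)\,\partial f_{c'}(z)=\partial^2(f_cf_{c'})(z)$. So
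$(\partial f_{c'}(z)-\lambda\,\partial f_c(z))^2$ is admissible for neighbours
and $\lambda\in\R$. Hence \eqref{cable} is a face if
$\gamma_{\tau c'}\gamma_{\tau c}^{-1}$ is diagonalizable over $\R$ along the
edges of a spanning tree of each $\Omega_\tau$. Such tuples are Zariski dense
among all tuples of matrices. For $m=1$ we use point evaluations instead, and
get a face for all invertible diagonal matrices. In both cases the $X_i^2$ are
admissible on it.

Give each port the cable of its group. If $m=1$, use the coordinate that
corresponds to the form $\phi$ of its bundle. This fixes the vectors $x_i$ and
the spaces $W_{c,i,c'}$ of \ref{ports}.
\end{lab}

\begin{lab}\label{right}
Next we define a face of $\bigoplus\cR_c$. Call a wire through $c$ an
\emph{output} if it starts at $c$, and an \emph{input} otherwise. Apply Lemma
\ref{gp} to evaluation at the wires together with $\pi$. We get a face
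$\cR'_c\cong\R^{\rm inputs}$ with a map to $\R^{\rm outputs}\oplus F_c$. We
require the conclusion of the lemma for all sets of inputs, and for a finite
list of spaces $W$. The list consists of the spans of sets of output
coordinates, and of a complete flag in each space from \ref{ports} that lies
in $F_c^*$.

Let the wire $w$ have the point $z_w$ and a value $y_w$, with $y_w=Y_k$ for
the $k$-th main wire. Require $g_c(z_w)=y_w$ for outputs, and
$g_c(z_w)=\gamma_{wc}y_w$ for inputs. If all scalars $\gamma_{wc}$ are
nonzero, this defines a face by \ref{red}(a), and the $Y_k^2$ are admissible
on it. The vector $y$ of local values is subject only to an equation
$y=Ay+A'Y$, where $A,A'$ are linear in the $\gamma_{wc}$. Wherever
$\det(1-A)\ne0$, the $Y_k$ are coordinates of the solution space, and the
$\pi g_c$ depend regularly on the $\gamma_{wc}$.

Write $\phi_{c,i}$ for the form of the bundle containing the port $(c,i)$. We
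claim that for general $\gamma_{wc}$ the products
\begin{equation}\label{prod}
\phi_{c,i}\cdot\psi(\pi g_{c'}),\qquad\psi\in W_{c,i,c'},
\end{equation}
have property \eqref{span}. Different groups involve different variables
$X_i$, and the condition for each group is open. So it suffices to find
suitable scalars for one group, say of colour $\kappa$, and these may be zero.

Take a bundle of this group, in column $b$ and with index set $I$. At the
junction of $(\kappa,b,i)$ put $\gamma_{wc}=1$ for the main wires $k\in I$
with $k\equiv i\pmod q$. There are at most $\delta/q+2$ of them. Select
equally many of the local wires of $(\kappa,b,i)$. In total $|I|$ wires are
selected. Distribute them over the spaces $W_{c,i',c'}$ of the bundle, giving
each at most as many as its dimension, and put $\gamma_{wc'}=1$ accordingly.
Do this for all bundles of the group, and set all other scalars to $0$.

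Each cell $c'$ serves at most one of the nonzero spaces, since cells of colour
$\kappa$ have distance $\ge49$ and the group has at most one port in each. No
junction of colour $\kappa$ serves any. So the selected local values depend
only on main wires, and $A^2=0$. By the choice of the $\cR'_c$, the values
selected for a bundle form a basis of $\langle Y_k:k\in I\rangle$, and the
forms $\psi(\pi g_{c'})$ of the bundle span the same space. The claim now
follows from \eqref{span}. We fix general nonzero scalars $\gamma_{wc}$.
\end{lab}

\begin{thm}\label{main}
For every $n\ge4$ there is a constant $K_n$ such that, for all $d\ge1$,
$$\Lambda(n,2d)-K_nd\ \le\ p(n,2d)\ \le\ \Lambda(n,2d).$$
\end{thm}

\begin{proof}
The upper bound is that of \cite{clr}. For the lower bound we may assume that
$d$ is large. Consider the forms $B(\pi f_c,\pi g_{c'})$, for
$B\in\cN_{cc'}$, as bilinear forms in $X$ and $Y$. They depend polynomially on
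the matrices in \eqref{cable}. Since distinct ports of a cell have distinct
cables, we can choose these matrices of rank $\le1$, and diagonal if $m=1$, so
that
$$\pi f_c=\sum\nolimits_it^i\phi_{c,i}\,x_i$$
in every cell. If $B$ vanishes on $x_1,\dots,x_{i-1}$, then
$t^{-i}B(\pi f_c,\pi g_{c'})$ tends to
$\phi_{c,i}\cdot B(x_i,\pi g_{c'})$ as $t\to0$. These limits are the products
\eqref{prod}. So our bilinear forms have property \eqref{span} for small
$t\ne0$, and hence on a nonempty Zariski open set of matrices. This set
contains a tuple for which \eqref{cable} is a face.

Lemma \ref{half} applies to the direct sum of that face and the one from
\ref{right}. By Propositions \ref{mono} and \ref{red} we get $p(n,2d)\ge r$,
and \eqref{r} completes the proof.
\end{proof}

Expanding $\Lambda=\sqrt{2N}+O(1)$ gives:

\begin{cor}
For fixed $n\ge4$ and $d\to\infty$,
$$p(n,2d)=\sqrt{\frac{2^n}{(n-1)!}}\;d^{(n-1)/2}
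\prod_{i=1}^{n-1}\Bigl(1+\frac i{2d}\Bigr)^{1/2}+O(d).$$
In particular $p(n,2d)/d^{(n-1)/2}$ converges to the larger constant in
\ref{known}. For example, $p(4,2d)=\sqrt{8/3}\,d^{3/2}+O(d)$ and
$p(5,2d)=\sqrt{4/3}\,d^2+O(d)$.\qed
\end{cor}

\begin{rem}\label{open}
It is natural to ask whether $p(n,2d)=\lfloor\Lambda(n,2d)\rfloor$ for
$n\ge4$ and all large $d$. We have not proved this, nor that the difference is
bounded. Our construction carries about $\Lambda$ values across about $d$
cells, and gives up a bounded number of dimensions at each step. This accounts
for the linear error, and a smaller one seems to require a further idea.
\end{rem}

\end{document}
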